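\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Dark--Bright Conversion of Solitons during Collisions in the Coupled $\mathcal{PT}$ Symmetric Nonlocal Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct smooth bounded solutions of the focusing coupled $\mathcal{PT}$ symmetric nonlocal nonlinear Schr\"odinger equations in which solitons on a plane wave change from dark to bright, or back, in the course of the evolution. For every $N$, each of the $4^N$ incoming patterns of $2N$ solitons can be converted into each of the $4^N$ outgoing patterns, with emission of breathers. In a second family the solitons are converted while keeping their speeds and widths, and nothing else remains at large times. For one pair we determine, at every value of the spectral parameter, exactly which of the sixteen transitions occur in these families. We also prove that a collision can multiply the energy of one mode by any positive factor.
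\end{abstract}

\section{Introduction}

The integrable nonlocal nonlinear Schr\"odinger equation (NLSE) of Ablowitz and Musslimani \cite{AM} couples the field at $x$ to the field at $-x$. On a plane wave it supports dark solitons and bright (antidark) solitons for one sign of the nonlinearity. Vinayagam, Radha, Al Khawaja and Ling \cite{VRKL} studied the two-component system. They obtained a two-soliton solution that is dark--dark (DD), dark--bright (DB), bright--dark (BD) or bright--bright (BB) according to the value of one parameter. Conversion in their sense is the passage from one solution to another. Within each solution the collision is elastic, and they report that each mode keeps its energy. Both components are multiples of one function, so the dynamics is that of the scalar pairs of Li and Xu \cite{LX}.

The scalar theory has since been extended by inverse scattering \cite{ALM}, by $2N$-soliton formulas \cite{FLAM,Priya} and by mixed exponential and rational solutions \cite{Xu}. For coupled nonlocal systems there are rational and semi-rational solutions \cite{ZY}, solitons with a bright second component \cite{RR,RMMH}, and energy-sharing collisions on zero background \cite{SSL,RHKM}. Solutions of nonlocal equations often blow up, so an explicit formula describes a collision only when its denominator is known to have no real zeros; see \cite{THL} for a sufficient condition in the reverse-time equation. We know of no earlier globally regular solution of the two-component system in which a dark soliton becomes a bright one as time passes.

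Here we construct such solutions, for any number of solitons. The mechanism is a resonance known in the local Manakov system, where one eigenvalue carries two kinds of vector soliton and a breather \cite{KBK}, and one of these can decay into the other two \cite{GR}. Related interactions with Akhmediev breathers appear in \cite{CL}. In the local system these solitons are always dark in the mode that carries the background. In the nonlocal system each has a phase that decides whether it is dark or bright, and the resonance makes the incoming and outgoing phases independent. The main work is to show that they can differ enough without producing a singularity. We do this with Pick matrices, a classical tool of interpolation theory \cite{AMc}.

Section 2 gives the model and two families of solutions. Section 3 proves their regularity. Section 4 finds their asymptotic states and proves the conversion results, Theorems \ref{pair} and \ref{many}. Section 5 concludes, and the Appendix verifies the Darboux formula.

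\section{The coupled nonlocal NLSE and its resonant solutions}

For a scalar or matrix function put $X^\sharp(x,t)=X(-x,t)^\dagger$. The focusing system of \cite{VRKL} is
\begin{equation}\label{sys}
i\partial_tq_l+\tfrac12\partial_x^2q_l+Vq_l=0\quad(l=1,2),\qquad V=q_1q_1^\sharp+q_2q_2^\sharp .
\end{equation}
Scaling and constant unitary rotations bring any nonzero uniform background to $(e^{it},0)$. A soliton is called dark or bright according as the intensity $|q_1|^2$ of the mode carrying the background has a dip or a hump.

We use the following form of the iterated Darboux transformation. Formulas of this kind are standard \cite{MS}, and a direct proof is in the Appendix.

\begin{proposition}\label{DT}
Let $\Lambda$ be a constant diagonal matrix and $c$ a constant row. Let the rows $f(x,t)$, $r=f_x$ and the square matrix $M(x,t)$ satisfy
\begin{equation}\label{lin}
\begin{gathered}
if_t+\tfrac12f_{xx}=0,\qquad r_x=r\Lambda-f,\qquad M^\sharp=-M,\qquad M_x=r^\sharp r,\\
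iM_t+\tfrac12M_{xx}=(r^\sharp)_xr,\qquad M\Lambda-\Lambda^\dagger M=r^\sharp r-f^\sharp f-c^\dagger c .
\end{gathered}
\end{equation}
Then, wherever $\det M\ne0$,
\begin{equation}\label{sol}
q_1=e^{it}\,(1+rM^{-1}f^\sharp),\qquad q_2=e^{it}\,rM^{-1}c^\dagger
\end{equation}
solve \eqref{sys}, and $V=1+\partial_x^2\log\det M$.
\end{proposition}

Choose distinct spectral parameters
\[
p_j=R_je^{i\eta_j},\qquad R_j\ge1,\quad 0<\eta_j<\pi/2,\qquad \lambda_j=p_j+1/p_j,\qquad j=1,\dots,N .
\]
To each $j$ attach an incoming label $a=(j,-)$ and an outgoing label $a=(j,+)$. For either one we write $a\in j$. Put
\[
p_{j-}=p_j,\qquad p_{j+}=1/p_j,\qquad k_a=\Re p_a,\qquad v_a=|\Im p_a| .
\]
Given nonzero complex constants $\gamma_a,h_a,g_j$, define
\[
E_a=\gamma_ae^{p_ax+ip_a^2t/2},\qquad \check E_a(x,t)=E_a(-x,t),\qquad m_a=h_a/g_j=|m_a|e^{i\varphi_a}.
\]
In Proposition \ref{DT} take $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N,-\lambda_1,\dots,-\lambda_N)$ and
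\[
f_j=\sum_{a\in j}\frac{E_a}{p_a},\qquad f_{N+j}=-\sum_{a\in j}\frac{\bar h_a\check E_a}{p_a},\qquad c_j=1,\qquad c_{N+j}=-\bar g_j .
\]
Let $M=\begin{pmatrix}P&-F^\sharp\\F&Q\end{pmatrix}$, where, with sums over $a\in i$ and $b\in j$,
\begin{equation}\label{blocks}
\begin{aligned}
F_{ij}&=\sum\frac{h_a\bar E_aE_b}{\bar p_a+p_b}+\frac{g_i}{\bar\lambda_i+\lambda_j},\\
P_{ij}&=\sum\frac{E_a^\sharp E_b}{p_b-\bar p_a}-\frac1{\lambda_j-\bar\lambda_i},\qquad
Q_{ij}=\sum\frac{h_a\bar h_b\bar E_a\check E_b}{\bar p_a-p_b}-\frac{g_i\bar g_j}{\bar\lambda_i-\lambda_j}.
\end{aligned}
\end{equation}

\medskip\noindent\textbf{The fission family: all $R_j>1$.} No denominator in \eqref{blocks} vanishes, and \eqref{lin} holds term by term.

\medskip\noindent\textbf{The Akhmediev family: all $R_j=1$.} Now $p_{j+}=\bar p_{j-}$ and $\lambda_j$ is real. In $P_{jj}$ and $Q_{jj}$ the two terms with $a\ne b$ and the constant term have zero denominators. We replace these three terms by
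\begin{equation}\label{secular}
iC+\sum_{a\ne b}\bar\gamma_a\gamma_b\,(x+ip_bt)\qquad\text{and}\qquad -iC+\sum_{a\ne b}h_a\bar h_b\bar\gamma_a\gamma_b\,(x-ip_bt),
\end{equation}
respectively, with a real constant $C$. The differential equations and the symmetry in \eqref{lin} still hold. The last equation in \eqref{lin} reduces to the constraints
\begin{equation}\label{constraint}
2\Re\zeta_j=1,\qquad 2\Re(h_{j+}\bar h_{j-}\zeta_j)=|g_j|^2,\qquad \zeta_j=\bar\gamma_{j+}\gamma_{j-}(1-p_j^{-2}),
\end{equation}
which we impose. Put $\delta_j=(\varphi_{j+}-\varphi_{j-})/2$. If $|h_a|=|g_j|=1$ and $\cos\delta_j\ne0$, the constraints are met by choosing the $\gamma_a$ so that $\zeta_j=e^{-i\delta_j}/(2\cos\delta_j)$.

\section{Family of regular solutions}

Set
\[
J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\qquad K=JM=\begin{pmatrix}F&Q\\-P&F^\sharp\end{pmatrix},\qquad n_j=\Big(1+\sum_{a\in j}|E_a|^2\Big)^{1/2}.
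\]
Let $\check n_j(x,t)=n_j(-x,t)$, $D=\operatorname{diag}(n_1,\dots,n_N,\check n_1,\dots,\check n_N)$ and $\hat K=D^{-1}KD^{-1}$. We call a solution \emph{regular} if $\hat K$ is invertible on $\mathbb R^2$ with uniformly bounded inverse. The vectors $rD^{-1}$, $D^{-1}Jf^\sharp$ and $D^{-1}Jc^\dagger$ are bounded. By \eqref{sol}, a regular solution is therefore real analytic and bounded on $\mathbb R^2$.

For points $z_a$ and values $h_a$ define
\[
A[z,h]_{ab}=\frac{h_a+\bar h_b}{\bar z_a+z_b},\qquad B[z,h]_{ab}=\frac{h_a\bar h_b-1}{\bar z_a-z_b},\qquad \Pi[z,h]=\begin{pmatrix}A&B\\B^\dagger&A\end{pmatrix}.
\]
We write $\Pi_\nu$, $\nu=\pm$, for $\Pi[p,h]$ formed from the $N$ labels $(j,\nu)$ only. The sign $>0$ means positive definite.

\begin{theorem}\label{reg}
The solution \eqref{sol} is regular in each of the following cases.
\begin{enumerate}
\item[(a)] Fission family, with $\Pi[p,h]>0$, $\Pi[\lambda,g]>0$ and arbitrary $\gamma_a$.
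\item[(b)] Akhmediev family, with $A[p,h]>0$, $A[\lambda,g]>0$, $\Pi_\pm>0$ and $|C|$ large enough.
\item[(c)] Fission family, with $N=1$, $|h_a|=|g_1|=1$, $A[p,h]>0$, $\Re g_1>0$, and $\gamma_a=e^{-p_aX}$ with $X>0$ large enough.
\end{enumerate}
\end{theorem}

\begin{proof}
For $y,z\in\mathbb C^N$ put $Y_a=y_jE_a$ and $Z_a=z_j\check E_a$, where $a\in j$. In the fission family, \eqref{blocks} gives
\begin{equation}\label{herm}
2\Re\binom yz^{\!\dagger}K\binom yz=\binom YZ^{\!\dagger}\Pi[p,h]\binom YZ+\binom y{-z}^{\!\dagger}\Pi[\lambda,g]\binom y{-z}.
\end{equation}
Also $|Y|^2+|Z|^2+|y|^2+|z|^2=|D\binom yz|^2$. If the Hermitian part of $\hat K$ is at least $\varepsilon>0$, then $\|\hat K^{-1}\|\le1/\varepsilon$. This proves (a).

(b) The constant $C$ contributes the anti-Hermitian matrix $-iC\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$ to $K$. Hence \eqref{herm} still holds, except that the undefined terms are replaced by terms of size $O(1+|x|+|t|)\,|y_j||z_j|$ that do not depend on $C$. Up to constant factors,
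\[
n_j\asymp\max\big(1,e^{k_{j-}(x+v_{j-}|t|)}\big),\qquad\text{so}\qquad n_i\check n_j\ge\text{const}\cdot e^{\varepsilon(|x|+|t|)}
\]
for some $\varepsilon>0$. After normalization by $D$, the replacement terms and all terms of $B[\lambda,g]$ therefore tend to zero as $|x|+|t|\to\infty$.

Consider a sequence of points tending to infinity. After passing to a subsequence there are two cases.
\begin{itemize}
\item If $t\to\nu\infty$, the amplitudes $E_a/n_j$ and $\check E_a/\check n_j$ with $a=(j,-\nu)$ tend to zero. What remains of \eqref{herm} is the form $\Pi_\nu$ and two copies of $A[\lambda,g]$.
\item If $t$ is bounded and $x\to+\infty$ (or $-\infty$), all $\check E_a$ (or all $E_a$) tend to zero. What remains is $A[p,h]$ and two copies of $A[\lambda,g]$.
\end{itemize}
In both cases the limiting form is positive definite. So the Hermitian part of $\hat K$ has a positive lower bound outside a compact set that does not depend on $C$. On that compact set the term containing $C$ dominates when $|C|$ is large, and $K$ is invertible there too.

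(c) Drop the index $j$. Here $B[\lambda,g]=0$ and $B[p,h]$ has zero diagonal. By \eqref{herm} and the symmetry $x\to-x$, it suffices to show that $|E_-\check E_+|/(n\check n)\to0$ uniformly as $X\to\infty$. Suppose this ratio is at least $\varepsilon$ at some point. Then
\[
|E_-|\ge\varepsilon,\qquad|\check E_+|\ge\varepsilon,\qquad|\check E_+|\ge\varepsilon|\check E_-| .
\]
Taking logarithms, with $O(1)$ terms independent of $X$, we get
\[
x-X-v_-t\ge-O(1),\qquad -x-X+v_+t\ge-O(1),\qquad -x-X\le wt+O(1),
\]
where $w=(k_-v_-+k_+v_+)/(k_--k_+)>0$. The first two inequalities give $(v_--v_+)t\le-2X+O(1)$. The last two give $(w+v_+)t\ge-O(1)$. Since $v_->v_+$, these conclusions are incompatible for large $X$.
\end{proof}

\section{Collisional dynamics and conversion of solitons}

\subsection{Asymptotic states}

To a label $a=(j,\nu)$ and a sign $\sigma$ associate the soliton profile of velocity $\sigma v_a$,
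\begin{equation}\label{profile}
|q_1|^2-1=-\frac{2\cos\eta_j\cos(\varphi_a+\sigma\eta_j)}{\cosh\xi+\cos\varphi_a},\qquad
|q_2|^2=\frac{2|m_a|^{\nu\sigma}k_a\Re\lambda_j}{\cosh\xi+\cos\varphi_a},
\end{equation}
where $\xi=2k_a(x-\sigma v_at)+\text{const}$. It is dark if $\cos(\varphi_a+\sigma\eta_j)>0$ and bright if this cosine is negative. Listing the left-moving soliton first, the pair with phase $\varphi\in(-\pi,\pi)$ has the type
\begin{equation}\label{types}
\begin{aligned}
&\text{DD if }|\varphi|<\tfrac\pi2-\eta_j,&\qquad&\text{DB if }|\varphi-\tfrac\pi2|<\eta_j,\\
&\text{BB if }|\varphi|>\tfrac\pi2+\eta_j,&&\text{BD if }|\varphi+\tfrac\pi2|<\eta_j .
\end{aligned}
\end{equation}
A \emph{pattern} is the list of types of the $N$ pairs. An elastic collision leaves it unchanged. In the fission family put
\[
w_j=\frac{k_{j-}v_{j-}+k_{j+}v_{j+}}{k_{j-}-k_{j+}}=v_{j-}\,\frac{1+R_j^{-4}}{1-R_j^{-2}} .
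\]
We say that the speeds are \emph{distinct} if the $v_{j-}$ are distinct and the $2N$ numbers $v_{j+},w_j$ are distinct. In the Akhmediev family $v_{j\pm}=\sin\eta_j$, and these are automatically distinct for different $j$.

\begin{theorem}\label{asym}
Consider a regular solution with distinct speeds. As $t\to\nu\infty$, the functions $|q_1|^2-1$ and $|q_2|^2$ equal, up to $o(1)$ uniformly in $x$, the sums of the $2N$ profiles \eqref{profile} with $a=(j,\nu)$ and $\sigma=\pm$. There is one addition: in the fission family, as $t\to+\infty$, the sum also contains $2N$ localized breathers with velocities $\pm w_j$ and with $q_2=0$. Moreover,
\begin{equation}\label{energy}
\lim_{t\to\nu\infty}\int_{\mathbb R}|q_2|^2dx=2\sum_j\big(|m_{j\nu}|+|m_{j\nu}|^{-1}\big)\Re\lambda_j\,\frac{\varphi_{j\nu}}{\sin\varphi_{j\nu}} .
\end{equation}
\end{theorem}

\begin{proof}
\emph{A common form for the entries.} To each index $\beta=1,\dots,2N$ attach two nodes $z_b$ and amplitudes as follows:
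\[
\begin{array}{l|ccccc}
&z_b&\epsilon_b&\tilde\epsilon_b&c_\beta&\tilde c_\beta\\\hline
\beta=j&p_b&E_b&h_b\bar E_b&1&g_j\\
\beta=N+j&-p_b&\bar h_b\check E_b&-E_b^\sharp&-\bar g_j&1
\end{array}
\]
Then \eqref{blocks} reads
\begin{equation}\label{cauchy}
K_{\alpha\beta}=\sum_{a\in\alpha,\,b\in\beta}\frac{\tilde\epsilon_a\epsilon_b}{\bar z_a+z_b}+\frac{\tilde c_\alpha c_\beta}{\bar\Lambda_\alpha+\Lambda_\beta}.
\end{equation}
By \eqref{sol}, $e^{-it}(q_1,q_2)$ is the Schur complement of $K$ in
\[
\begin{pmatrix}K&\tilde f&\tilde c\\r&1&0\end{pmatrix},\qquad r_\beta=\sum_{b\in\beta}\epsilon_b,\qquad\tilde f_\alpha=\sum_{a\in\alpha}\frac{\tilde\epsilon_a}{\bar z_a}.
\]

\emph{Passing to the limit.} Take any sequence $(x_n,t_n)$ with $t_n\to\nu\infty$. Pass to a subsequence along which all amplitudes, divided by the corresponding entry of $D$, converge. By regularity, the Schur complement converges to that of the limiting matrix. In the Akhmediev family the terms \eqref{secular} and the amplitudes with label $-\nu$ vanish in the limit, as in the proof of Theorem \ref{reg}(b). So the limit again has the form \eqref{cauchy}.

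Call $\beta$ \emph{frozen} if only one of its three amplitudes (the two $\epsilon_b$ and $c_\beta$) survives. The logarithms of $|E_{j-}|$, $|E_{j+}|$ and $1$ are affine in $(x,t)$. For large $|t|$, the two largest of them can be close only near the following lines:
\begin{itemize}
\item $x=-v_{j\nu}|t|$, where $E_{j\nu}$ and the constant survive;
\item $x=w_jt$, in the fission family with $t>0$, where the two exponentials survive.
\end{itemize}
For the index $N+j$ the lines are reflected. The speeds are distinct, so at most one index is not frozen.

\emph{Eliminating frozen indices.} We use the Cauchy identity
\[
\frac1{\bar u+s}-\frac{\bar z+z}{(\bar u+z)(\bar z+s)}=\frac{\overline{T_z(u)}\,T_z(s)}{\bar u+s},\qquad T_z(s)=\frac{s-z}{s+\bar z}.
\]
Gaussian elimination of an index frozen at the node $z$ multiplies each remaining $\epsilon_b$ by $T_z(z_b)$ and each $\tilde\epsilon_b$ by its conjugate. It also multiplies $q_1$ by $T_z(0)$, which has modulus one. (The bordering column $\tilde f$ corresponds to $s=0$ and the bordering row to $u=\infty$.) Elimination of an index $\alpha$ frozen at its constant multiplies each remaining $c_\beta$ by $T_{\Lambda_\alpha}(\Lambda_\beta)$ and each $\tilde c_\beta$ by its conjugate.

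For the surviving amplitudes all these factors are finite and nonzero. They occur in conjugate pairs, so they amount to changing the $\gamma_b$ and leave the $m_b$ unchanged. We are left with a problem of size at most one.

\emph{The profiles.} If every index is frozen, then $|q_1|=1$ and $q_2=0$. If the index $j$ remains, with $E_a$ and its constant, put $Z=m_a|E_a|^2\Re\lambda_j/k_a=e^{\xi+i\varphi_a}$. Up to a constant phase in $q_1$,
\[
e^{-it}q_1=\frac{1-(p_a/\bar p_a)Z}{1+Z},\qquad |q_2|=\frac{2|E_a|\Re\lambda_j}{|1+Z|}.
\]
This is \eqref{profile} with $\sigma=-\nu$. The index $N+j$ gives the same expressions with $x\to-x$, $m_a\to\bar m_a$ and an extra factor $|m_a|$ in $|q_2|$. This is \eqref{profile} with $\sigma=\nu$.

If an index remains with its two exponentials, then $q_2=0$ and $e^{-it}q_1$ depends only on their ratio. It is periodic along the corresponding line, and its modulus tends to one exponentially away from that line. This is the breather. Regularity ensures that the denominators of all these profiles are nonzero. The sequence was arbitrary, so the convergence is uniform.

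\emph{The energy.} We have $|q_2|=|\Delta|/|\det\hat K|$, where $\Delta$ is the normalized determinant of $\left(\begin{smallmatrix}K&\tilde c\\r&0\end{smallmatrix}\right)$ and $|\det\hat K|$ is bounded below. For each index, delete either its exponentials or its constant, whichever is smaller. The resulting determinant is zero, because the rows that keep exponentials, together with the last row, are supported on one column fewer than their number. The deleted normalized amplitudes decay exponentially with the distance from $x=\mp v_{j\nu}|t|$. Hence, for some $\varepsilon>0$ and large $|t|$,
\[
|q_2|\le\text{const}\cdot\Big(\sum_{j,\sigma}e^{-\varepsilon|x-\sigma v_{j\nu}t|}+e^{-\varepsilon(|x|+|t|)}\Big),
\]
where the last term accounts for \eqref{secular}. Dominated convergence and the integral $\int_{\mathbb R}d\xi/(\cosh\xi+\cos\varphi)=2\varphi/\sin\varphi$ give \eqref{energy}.
\end{proof}

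Thus the incoming pattern is set by the $\varphi_{j-}$ and the outgoing pattern by the $\varphi_{j+}$. In the Akhmediev family the incoming and outgoing solitons have the same speeds and the same inverse widths $k_a$, and nothing else survives. The conversion is mediated there by spatially periodic waves that appear only for a limited time.

\subsection{One pair: the exact selection rule}

For $N=1$ drop the index $j$ and put
\[
\kappa=\frac{2R\cos\eta}{R^2+1}\in(0,1),\qquad\varphi_0=\frac{\varphi_++\varphi_-}2,\qquad\delta=\frac{\varphi_+-\varphi_-}2 .
\]

\begin{theorem}\label{pair}
Fix $p=Re^{i\eta}$ with $R\ge1$ and $0<\eta<\pi/2$.
\begin{enumerate}
\item[(i)] If $|\cos\delta|<\kappa$, the solution blows up at a finite point $(x,t)$, whatever the other parameters are.
\item[(ii)] Suppose $|\delta|<\pi/2$ and, for some $\theta\in(-\pi/2,\pi/2)$,
\begin{equation}\label{crit}
\sqrt{1-\kappa^2}\,\cos(\varphi_0-\theta)>|\sin\delta| .
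\end{equation}
Then there is a regular solution with phases $\varphi_\pm$ and $|m_\pm|=1$. For $|\varphi_0|\le\pi/2$ such a $\theta$ exists exactly when $\cos\delta>\kappa$.
\item[(iii)] Among the sixteen transitions between DD, DB, BD and BB, the following and no others are realized by bounded global solutions of the family with this $p$:
\begin{itemize}
\item the four elastic ones, and the eight in which exactly one letter changes, always;
\item DD$\,\leftrightarrow\,$BB, if and only if $R>1$;
\item DB$\,\leftrightarrow\,$BD, if and only if $\tan\eta>2R/(R^2+1)$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $k_-k_+=\cos^2\eta$ and $\bar p_-+p_+=(R+R^{-1})e^{-i\eta}$. So \eqref{blocks} gives
\[
F=\text{const}\cdot|E_-E_+|\,b(\tau,\chi)+\frac g{2\Re\lambda},\qquad b=\cosh(\tau-i\delta)+\kappa\cos(\chi+i\omega).
\]
Here $\omega$ is a real constant, and $\tau$ and $\chi$ are $\log|E_-/E_+|$ and $\arg(E_+/E_-)$ up to additive constants. Since $\log(E_-/E_+)=(p-1/p)(x+i\lambda t/2)+\text{const}$ and $\Re\lambda>0$, the pair $(\tau,\chi)$ is an affine coordinate system on $\mathbb R^2$.

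Translate by multiples of $2\pi$ in $\chi$, in the direction in which $|E_\pm|\to\infty$. This means $t\to+\infty$ parallel to $x=wt$ if $R>1$, and $x\to+\infty$ at fixed $t$ if $R=1$. In both cases $\check E_\pm\to0$. Therefore $F^\sharp\to\bar g/(2\Re\lambda)$ and $PQ=o(|E_-E_+|)$. Since $\det K=FF^\sharp+PQ$, the function $\det K/|E_-E_+|$ converges locally in $C^1$ to a nonzero multiple of $b$.

If $|\cos\delta|<\kappa$, the map $b:\mathbb R^2\to\mathbb C$ has a nondegenerate zero. For $\omega=0$ it lies at $\tau=0$, $\cos\chi=-\cos\delta/\kappa$, where $b_\tau=-i\sin\delta$ and $b_\chi=-\kappa\sin\chi$ are both nonzero. For $\omega\ne0$ the curve $\tau\mapsto-\cosh(\tau-i\delta)$ starts, at $\tau=0$, inside the ellipse $\chi\mapsto\kappa\cos(\chi+i\omega)$. It crosses the ellipse transversally, because the moduli of its real and imaginary parts increase with $\tau>0$.

A nondegenerate zero persists under small $C^1$ perturbations. So $\det M$ has an isolated real zero $(x_0,t_0)$. By Proposition \ref{DT}, $V(\cdot,t_0)$ has a double pole at $x_0$. Hence $(q_1,q_2)$ is unbounded near $x_0$ or $-x_0$.

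(ii) Take $h_\pm=e^{i(\varphi_\pm-\theta)}$ and $g=e^{-i\theta}$, so that $\Re g>0$, and put $\mu=\varphi_0-\theta$. The diagonal entries of $A[p,h]$ are $\cos(\mu\pm\delta)/k_\pm$. Its off-diagonal entries have modulus $2|\cos\mu|/(R+R^{-1})$. Thus
\[
\cos^2\eta\,\det A[p,h]=(1-\kappa^2)\cos^2\mu-\sin^2\delta>0 .
\]
Also $\cos(\mu+\delta)+\cos(\mu-\delta)=2\cos\mu\cos\delta>0$, so $A[p,h]>0$. For $R>1$ apply Theorem \ref{reg}(c). For $R=1$ the constraints \eqref{constraint} can be met, and each $\Pi_\pm$ is a positive multiple of the identity, so Theorem \ref{reg}(b) applies. For the last assertion let $\theta$ approach $\varphi_0$.

(iii) For an elastic transition take $\delta=0$. To change one letter, put $\varphi_0$ at the common endpoint of two arcs in \eqref{types} and take $\delta$ small, of either sign. In both cases \eqref{crit} holds with $\theta=\varphi_0/2$.

By \eqref{types}, a transition DD$\,\leftrightarrow\,$BB forces $|\cos\delta|<\cos\eta$. By (i) it therefore requires $\kappa<\cos\eta$, which means $R>1$. Conversely, if $\kappa<\cos\eta$, apply (ii) with $\varphi_0=\pi/2$ and $|\delta|$ slightly larger than $\eta$.

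Likewise DB$\,\leftrightarrow\,$BD forces $|\cos\delta|<\sin\eta$, so it requires $\kappa<\sin\eta$. This is the stated inequality. Conversely, apply (ii) with $\varphi_0=0$ and $|\delta|$ slightly larger than $\pi/2-\eta$.
\end{proof}

For example, take $p=e^{i\pi/4}$, $\varphi_-=0$ and $\varphi_+=\pi/3$. Then $\cos\delta=\sqrt3/2>\kappa=1/\sqrt2$. Two dark solitons arrive with velocities $\pm1/\sqrt2$, each with minimum intensity $1/2$. Two solitons leave with the same velocities. One is dark, with minimum $(2-\sqrt3)/3$, and the other is bright, with maximum $(2+\sqrt3)/3$. By (iii), such a change of one soliton occurs at every speed in $(0,1)$.

\subsection{Any number of pairs}

\begin{theorem}\label{many}
Let $N\ge1$ be arbitrary and $L\ge2500$.
\begin{enumerate}
\item[(a)] For the fixed spectrum $p_j=L^je^{i\pi/4}$, all $16^N$ transitions from an incoming pattern to an outgoing pattern are realized by regular solutions of the fission family.
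\item[(b)] Take any spectrum with distinct speeds such that $R_j^2>1+2v_{j-}$ for all $j$. Then there is a regular solution in which $2N$ bright solitons become $2N$ dark ones, and another in which $2N$ dark solitons become $2N$ bright ones. The incoming speeds can be any distinct positive numbers.
\item[(c)] For $R_j=1$ and $\cos\eta_j=L^{-j}$, all $9^N$ transitions between patterns made of DD, DB and BD are realized by regular solutions of the Akhmediev family. These have no outgoing breathers.
\end{enumerate}
In (a) and (b) the constants $\gamma_a$, which fix the places and times of the conversions, are arbitrary.
\end{theorem}

\begin{proof}
(a) Represent DD, DB, BD and BB by the phases $0$, $\pi/3$, $-\pi/3$ and $\pm4\pi/5$. For BB choose the sign so that $\varphi_{j-}\varphi_{j+}\ge0$. Then $0,\varphi_{j-},\varphi_{j+}$ lie in an interval of length at most $4\pi/5$. Let $\theta_j$ be its midpoint, and put $h_a=e^{i(\varphi_a-\theta_j)}$ and $g_j=e^{-i\theta_j}$. All these numbers have real part at least $\cos(2\pi/5)>0.3$.

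Multiply the rows and columns of $\Pi[p,h]$ by $\sqrt{k_a}$. The diagonal entries become $\Re h_a$, and $B_{aa}=0$. In increasing order, the $k_a$ have successive ratios at least $\ell=L/2$. For two labels $d$ places apart,
\[
\sqrt{k_ak_b}\,\big(|A_{ab}|+|B_{ab}|\big)\le\frac{4\sqrt{k_ak_b}}{|k_a-k_b|}\le5\ell^{-d/2}.
\]
Every off-diagonal row sum is thus at most $10/(\sqrt\ell-1)<0.3$, and $\Pi[p,h]>0$ by Gershgorin's theorem. The numbers $\Re\lambda_j$ also have successive ratios at least $\ell$, so $\Pi[\lambda,g]>0$ in the same way. The speeds are distinct because $v_{j+}<1<v_{j-}<w_j<2v_{j-}$. Theorems \ref{reg}(a) and \ref{asym} finish the proof.

(b) For $-1<\beta<1$ and $|\theta|<\pi/2$ set
\[
H(z)=\frac{z+1+i\beta(z-1)}{z+1-i\beta(z-1)},\qquad h_a=H(\bar p_a),\qquad g_j=e^{-i\theta}.
\]
Then $B[\lambda,g]=0$, and $A[\lambda,g]$ is a positive multiple of a positive definite Cauchy matrix. So $\Pi[\lambda,g]>0$.

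The function $H$ is bounded and analytic, with positive real part, on the closed right half-plane. It satisfies $H(\bar z)\overline{H(z)}=1$. Its Herglotz integral defines a function $\hat H$ on both half-planes, equal to $H$ on the right one, such that $\hat H(-\bar z)=-\overline{\hat H(z)}$ and
\[
\frac{\hat H(z)+\overline{\hat H(s)}}{z+\bar s}=\frac1\pi\int_{\mathbb R}\frac{\Re H(iy)\,dy}{(z-iy)\,\overline{(s-iy)}} .
\]
On the $4N$ distinct points $\bar p_a,-\bar p_a$ this kernel is the Gram matrix of linearly independent functions, so it is positive definite. We have $\hat H(\bar p_a)=h_a$ and $\hat H(-\bar p_a)=-1/h_a$. Multiplying the second block of rows by $h_a$ and the second block of columns by $\bar h_b$ turns this Gram matrix into $\Pi[p,h]$. By Theorem \ref{reg}(a) the solution is regular for all such $\beta$ and $\theta$.

Let $\beta\to1$ and $\theta\to\pi/2$. Then $m_a\to(i-\bar p_a)/(i+\bar p_a)$, which is a positive multiple of $1-|p_a|^2+2ik_a$. In this limit $\cos(\varphi_a+\sigma\eta_j)$ has the sign of $1-|p_a|^2-2\sigma v_a$. For an incoming label this quantity is $1-R_j^2-2\sigma v_{j-}<0$. For an outgoing label it is $(R_j^2-1-2\sigma v_{j-})/R_j^2>0$. These strict inequalities persist near the limit, so every incoming soliton is bright and every outgoing soliton is dark.

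If instead $\beta\to-1$ and $\theta\to\pi/2$, then $m_a$ tends to a positive multiple of $|p_a|^2-1+2ik_a$, and the two conclusions are exchanged. Finally, for prescribed distinct $v_{j-}$, all hypotheses hold when the $k_{j-}$ are large and generic.

(c) Here $\eta_j>\pi/4$, so the phases $0,\pi/4,-\pi/4$ represent DD, DB, BD. Take $g_j=1$ and $h_a=e^{i\varphi_a}$. Then \eqref{constraint} can be met, and $A[\lambda,g]$ is a positive definite Cauchy matrix.

Scale $A[p,h]$ and $\Pi_\pm$ by $\sqrt{k_a}$ as in (a). Their diagonal entries are at least $1/\sqrt2$. The off-diagonal entries of $A$ between labels of equal sign are at most $2L^{-|i-j|/2}$ in modulus. All other off-diagonal entries have denominators of modulus at least $\sin\eta_i+\sin\eta_j>1$, so they are at most $2L^{-(i+j)/2}$. The off-diagonal row sums are below $0.1$. Theorems \ref{reg}(b) and \ref{asym} apply.
\end{proof}

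The constant $2500$ is not optimized. Part (b) needs no separation of scales.

\subsection{Energy of a mode}

The local Manakov system conserves $\int|q_2|^2dx$. For the solutions constructed here, no multiple of the incoming value bounds the outgoing one.

\begin{corollary}
For every $G>0$ there is a regular two-soliton solution of the Akhmediev family for which the limit of $\int|q_2|^2dx$ as $t\to+\infty$ is $G$ times its limit as $t\to-\infty$.
\end{corollary}

\begin{proof}
The function $\varphi/\sin\varphi$ increases from $1$ to $\infty$ on $(0,\pi)$. Choose $\varphi_\pm$ in this interval so that its values have ratio $G$, and put $\theta=\frac12\max\varphi_\pm$. Then $\cos(\varphi_0-\theta)>0$ and
\[
\cos^2(\varphi_0-\theta)-\sin^2\delta=\cos(\varphi_+-\theta)\cos(\varphi_--\theta)>0 .
\]
So \eqref{crit} holds when $\kappa=\cos\eta$ is small enough. Apply Theorem \ref{pair}(ii) and \eqref{energy}.
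\end{proof}

\section{Conclusion}

The conversion between dark and bright solitons, obtained in \cite{VRKL} for two solitons by changing a parameter, takes place within single smooth bounded solutions of \eqref{sys}. It can be arranged between any two patterns of any number of pairs. For one pair, a change of one soliton needs no emitted wave, while a change of both from dark to bright occurs in our families exactly when breathers are emitted.

The selection rule of Theorem \ref{pair} concerns the two families of Section 2, and we do not claim it for all solutions of \eqref{sys}. For general $N$, the conditions of Theorem \ref{reg} are sufficient but are not claimed to be necessary. The background is modulationally unstable, and the persistence of these processes under perturbations remains to be studied.

\section*{Appendix: verification of the Darboux formula}

We prove Proposition \ref{DT}. Put
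\[
\mathcal L=i\partial_t+\tfrac12\partial_x^2,\qquad\psi=rM^{-1},\qquad s=\psi r^\sharp=\partial_x\log\det M,\qquad u_l=e^{-it}q_l .
\]

\emph{The linear equations.} Apply $\mathcal L$ to $\psi M=r$ and use \eqref{lin}. This gives
\[
(\mathcal L\psi)M+\big(\psi_xr^\sharp+\psi(r^\sharp)_x\big)r=0,\qquad\text{that is,}\qquad(\mathcal L+s_x)\psi=0 .
\]
Hence $(\mathcal L+s_x)u_2=0$. Next, $(f^\sharp)_x=-r^\sharp$ and $\mathcal Lf^\sharp=-(r^\sharp)_x$. For $u_1=1+\psi f^\sharp$ we obtain
\[
(\mathcal L+s_x)u_1=s_x-\psi_xr^\sharp-\psi(r^\sharp)_x=0 .
\]

\emph{The potential.} Since $M^\sharp=-M$, we have $u_1^\sharp=1-fM^{-1}r^\sharp$ and $u_2^\sharp=-cM^{-1}r^\sharp$. Using $r_x=r\Lambda-f$, $(r^\sharp)_x=f^\sharp-\Lambda^\dagger r^\sharp$ and the last equation of \eqref{lin}, we find
\begin{align*}
s_x&=\psi\,(M\Lambda-\Lambda^\dagger M-r^\sharp r)\,M^{-1}r^\sharp-fM^{-1}r^\sharp+\psi f^\sharp\\
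&=-(\psi f^\sharp)(fM^{-1}r^\sharp)-(\psi c^\dagger)(cM^{-1}r^\sharp)-fM^{-1}r^\sharp+\psi f^\sharp\\
&=u_1u_1^\sharp+u_2u_2^\sharp-1 .
\end{align*}
Thus $V=1+s_x$, and $q_l=e^{it}u_l$ solve \eqref{sys}. \qed

\begin{thebibliography}{99}
\bibitem{AM} M. J. Ablowitz, Z. H. Musslimani, Phys. Rev. Lett. 110 (2013) 064105.
\bibitem{VRKL} P. S. Vinayagam, R. Radha, U. Al Khawaja, L. Ling, Commun. Nonlinear Sci. Numer. Simul. 52 (2017) 1; arXiv:1704.04910.
\bibitem{LX} M. Li, T. Xu, Phys. Rev. E 91 (2015) 033202.
\bibitem{ALM} M. J. Ablowitz, X.-D. Luo, Z. H. Musslimani, J. Math. Phys. 59 (2018) 011501; arXiv:1612.02726.
\bibitem{FLAM} B.-F. Feng, X.-D. Luo, M. J. Ablowitz, Z. H. Musslimani, Nonlinearity 31 (2018) 5385; arXiv:1712.09172.
\bibitem{Priya} N. Vishnu Priya, M. Senthilvelan, G. Rangarajan, M. Lakshmanan, Phys. Lett. A 383 (2019) 15.
\bibitem{Xu} T. Xu et al., Mixed soliton solutions of the defocusing nonlocal nonlinear Schr\"odinger equation, arXiv:1804.01021.
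\bibitem{ZY} G. Zhang, Z. Yan, EPL 118 (2017) 60004.
\bibitem{RR} P. Ren, J. Rao, Bright-dark solitons in the space-shifted nonlocal coupled nonlinear Schr\"odinger equation, Nonlinear Dyn. 108 (2022).
\bibitem{RMMH} J. Rao, D. Mihalache, M. Ma, J. He, The coupled space-shifted nonlocal nonlinear Schr\"odinger equation: multiple bright-dark double-pole solitons, multiple negaton-type solitons, and their associated mixed solitons, Phys. Lett. A (online 2023).
\bibitem{SSL} S. Stalin, M. Senthilvelan, M. Lakshmanan, Degenerate soliton solutions and their dynamics in the nonlocal Manakov system: II, arXiv:1806.06735.
\bibitem{RHKM} J. Rao, J. He, T. Kanna, D. Mihalache, Phys. Rev. E 102 (2020) 032201.
\bibitem{THL} W.-J. Tang, Z.-N. Hu, L. Ling, Commun. Theor. Phys. 73 (2021) 105001.
\bibitem{KBK} D. Kraus, G. Biondini, G. Kova\v ci\v c, Nonlinearity 28 (2015) 3101.
\bibitem{GR} A. Gelash, A. Raskovalov, Vector breathers in the Manakov system, arXiv:2211.07014.
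\bibitem{CL} W.-J. Che, C. Liu, Beating solitons with nonzero relative wavenumber, their interaction, and coexistence with Akhmediev breathers, arXiv:2506.16989.
\bibitem{AMc} J. Agler, J. E. McCarthy, Pick Interpolation and Hilbert Function Spaces, American Mathematical Society, 2002.
\bibitem{MS} J. Michor, A. L. Sakhnovich, J. Phys. A 52 (2019) 025201.
\end{thebibliography}

\end{document}
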